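\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Boltzmann Equation with a Large Potential]{A Short Proof of Global Stability for the Boltzmann Equation with a Large Potential and Large Oscillation Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Wang and Y.~Wang proved that the equilibrium of the cutoff Boltzmann equation on $\T^3$ with a large external potential is exponentially stable under perturbations that are large in a weighted $L^\infty$ norm but small in $L^2$. We give a short proof of their theorem. It requires no almost transversality theorem, no Gronwall argument for the amplitude, and no previously known stability result for small data. The resulting bound is polynomial, instead of exponential, in the initial amplitude.
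\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{BE}
 \cT F:=\partial_tF+v\cdot\nabla_xF-\nabla\Phi(x)\cdot\nabla_vF=Q(F,F),\qquad F|_{t=0}=F_0,
\end{equation}
for a density $F(t,x,v)\ge0$, with $x\in\T^3$ and $v\in\R^3$. The collision operator $Q=Q_+-Q_-$ is given by
\begin{gather*}
 Q_+(F_1,F_2)=\int_{\R^3}\int_{\mathbb S^2}B\,F_1(u')F_2(v')\dd\omega\dd u,\\
 Q_-(F_1,F_2)=R(F_1)F_2,\qquad R(F_1)=\int_{\R^3}\int_{\mathbb S^2}B\,F_1(u)\dd\omega\dd u,
\end{gather*}
where $v'=v+((u-v)\cdot\omega)\omega$ and $u'=u+v-v'$. We fix a nonzero hard potential kernel with angular cutoff,
\[
 B=|v-u|^\gamma b(\theta),\qquad 0\le\gamma\le1,\qquad 0\le b(\theta)\le C|\cos\theta|,\qquad \cos\theta=\frac{(v-u)\cdot\omega}{|v-u|}.
\]
The potential belongs to $C^3(\T^3)$. Since only its gradient enters \eqref{BE}, we normalize it so that
\begin{equation}\label{Phi}
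 0\le\Phi\le\|\Phi\|_{C^3(\T^3)}\le M.
\end{equation}
The number $M$ may be large.

Put $H=\frac12|v|^2+\Phi(x)$, $\mu=e^{-|v|^2/2}$ and $\mu_E=e^{-H}$. Then $\mu_E$ is a steady state, and $F=\mu_E+\sqrt{\mu_E}f$ solves \eqref{BE} when
\begin{equation}\label{feq}
 \cT f+e^{-\Phi}Lf=e^{-\Phi/2}\Gamma(f,f).
\end{equation}
Here $\Gamma=\Gamma_+-\Gamma_-$ with $\Gamma_\pm(f_1,f_2)=\mu^{-1/2}Q_\pm(\sqrt\mu f_1,\sqrt\mu f_2)$, and
\[
 L=\nu-K,\qquad \nu=R(\mu)\simeq(1+|v|)^\gamma,\qquad Kf=\Gamma_+(\sqrt\mu,f)+\Gamma(f,\sqrt\mu).
\]
Mass and energy are conserved, and so is momentum in the directions of $\Lambda=\{\zeta\in\R^3:\zeta\cdot\nabla\Phi\equiv0\}$. We consider densities for which these quantities have their equilibrium values:
\begin{equation}\label{cons}
 \int_{\T^3}\int_{\R^3}\varphi\,(F-\mu_E)\dd v\dd x=0\qquad\text{for }\varphi=1,\ H,\ \zeta\cdot v\quad(\zeta\in\Lambda).
\end{equation}
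The entropy is $\mathscr H(F)=\iint F\ln F\dd v\dd x$.

For small potentials, stability can be obtained by energy methods; see for instance \cite{UYZ}. Large potentials were treated by C.~Kim \cite{Kim}, for perturbations that are small in a weighted $L^\infty$ norm. He combined Guo's $L^2$--$L^\infty$ method \cite{Guo1,Guo2} with Asano's almost transversality theorem \cite{Asano}. In the absence of a force, perturbations of large amplitude were studied by Duan--Huang--Wang--Yang \cite{DHWY}, and in bounded domains by Duan--Wang \cite{DW} and Duan--Ko--Lee \cite{DKL}.

G.~Wang and Y.~Wang \cite{WW} allowed both the potential and the amplitude to be large. They iterate Duhamel's formula in the linear and the nonlinear terms, and estimate the resulting integrals on Kim's partitions of time and phase space. The Gronwall argument of \cite{DW} then shows that the solution becomes small, and Kim's theorem is applied from that time on. J.-I.~Kim and D.~Lee \cite{KL} extended this approach to diffuse boundaries and data of small relative entropy. The recent large-amplitude results in \cite{HJKLP,KK,KLS}, which concern other settings, also conclude by means of a separate small-data theory. Our purpose is to prove the theorem of \cite{WW} directly, including the part supplied there by \cite{Kim}.

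With the weight $w_\beta=(1+H)^{\beta/2}$, the result reads as follows.

\begin{theorem}\label{main}
Let $0\le\gamma\le1$ and $\beta\ge4$, and let $\Phi$ satisfy \eqref{Phi}. For every $A_0\ge1$ there is $\kappa_0=\kappa_0(\beta,M,A_0)>0$ with the following property. If $F_0=\mu_E+\sqrt{\mu_E}f_0\ge0$ satisfies \eqref{cons} and
\[
 \|w_\beta f_0\|_{L^\infty}\le A_0,\qquad \|f_0\|_{L^2}\le\kappa_0,
\]
then \eqref{BE} has a unique global mild solution $F=\mu_E+\sqrt{\mu_E}f\ge0$, and
\begin{equation}\label{decay}
 \|w_\beta f(t)\|_{L^\infty}\le C_0A_0^3e^{-\lambda_0t},\qquad t\ge0,
\end{equation}
with positive constants $C_0=C_0(\beta,M)$ and $\lambda_0=\lambda_0(\beta,\Phi)$. For all $t\ge0$, $F(t)$ satisfies \eqref{cons} and $\mathscr H(F(t))\le\mathscr H(F_0)$.
\end{theorem}

The prefactor in \cite[Theorem 1.1]{WW} is $\tilde C_0A_0^2\exp\{\tilde C_0A_0^2/\tilde\nu_0\}$. Since $A_0\le e^{A_0^2}$, that bound follows from \eqref{decay} with $\tilde C_0=\max\{C_0,\tilde\nu_0\}$.

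The proof rests on two lemmas. In Lemma \ref{lem:Linf} we consider the amount $r$ by which $|w_\beta f|$ exceeds the bound given by damped transport. When the relative entropy is small, the velocity average of $r$ is small at \emph{every} point $(t,x)$. The linear and quadratic gain terms are dominated by a single positive linear operator, which maps bounded functions with small average to uniformly small functions. The source in Duhamel's formula is therefore an explicit decaying function plus a small error, and one integration gives the $L^\infty$ bound. Lemma \ref{lem:L2} shows that a solution which dissipates little entropy is close to $\mu_E$ in $L^2$. Used together, the two lemmas halve the amplitude in a fixed time. The only substantial result that we quote is the classical coercivity of $L$ in the velocity variable. Because we use compactness, $\kappa_0$ and $\lambda_0$ are not explicit.

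Several ingredients come from earlier work. Using Duhamel's formula twice and exchanging a velocity integral for a space integral goes back to Vidav \cite{Vidav} and Guo \cite{Guo1}. Entropy as the small quantity appears in \cite{Guo2,DHWY,DKL}. The use of $R(F)$ as a damping rate after a waiting time is taken from \cite{DW,WW}. In place of Asano's theorem we use only that conjugate points are isolated, a classical fact of Morse theory (cf.\ \cite{Milnor}) whose short proof is included. Lemma \ref{lem:L2} combines comparison with the local Maxwellian, as in \cite{DV,LYY}, with a compactness and rigidity argument in the tradition of \cite{Des,Guo1,Kim}.

Section \ref{sec2} contains the estimates for the characteristics and the collision operator. Theorem \ref{main} is proved in Section \ref{sec3}. Local existence and the entropy inequality are proved in the appendix.

\medskip
\noindent{\bf Notations.} Constants may depend on $\beta$, $M$ and the collision kernel, and any further dependence is displayed. In particular, they are uniform over the potentials satisfying \eqref{Phi} unless we say otherwise. We write $\jp v=(1+|v|^2)^{1/2}$ and $h=w_\beta f$. The supremum norm in $(x,v)$ is $\|\cdot\|_\infty$. For a function $\psi$ of $v$ we put
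\[
 [\psi]=\int_{\R^3}\mu^{1/3}|\psi|\dd v,\qquad |\psi|_\nu^2=\int_{\R^3}\nu\,\psi^2\dd v.
\]
Finally, $\cP=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and $|p|_*$ is the Euclidean norm of the coefficients of a polynomial $p(v)$.

\section{Preliminaries}\label{sec2}

\subsection{Backward characteristics}
Let $(X,V)(s)=(X,V)(s;t,x,v)$ solve
\[
 X'=V,\qquad V'=-\nabla\Phi(X),\qquad (X,V)(t)=(x,v).
\]
This flow preserves $H$ and Lebesgue measure. Hence $\cT\mu_E=\cT w_\beta=0$ and $\jp{V(s)}\simeq\jp v$. By a \emph{solution} we mean a Borel function $F\ge0$, with $h$ bounded on bounded time intervals, such that
\[
 F(t,x,v)=F_0(X(0),V(0))+\int_0^tQ(F,F)(s,X(s),V(s))\dd s.
\]
We choose a Borel representative of $F_0$ that obeys the assumed pointwise bounds everywhere. The solution we construct then satisfies this identity everywhere. It is also unique among solutions defined almost everywhere (Theorem \ref{thm:local}).

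The following lemma says that most trajectories through a given point spend little time in a set of small measure.

\begin{lemma}\label{lem:flow}
Let $T,\ep>0$. For all $t\in[0,T]$, $x\in\T^3$ and bounded Borel functions $\psi\ge0$ on $[0,t]\times\T^3$,
\begin{equation}\label{flow}
 \int_0^t\int_{\R^3}\jp v\mu^{1/3}(v)\,\psi(s,X(s;t,x,v))\dd v\dd s\le\ep\sup\psi+C_{T,\ep}\|\psi\|_{L^1}.
\end{equation}
\end{lemma}

\begin{proof}
We first show, for any $\Phi\in C^2(\T^3)$, that the matrix $J(s)=\partial_vX(s;t,x,v)$ is singular only at isolated times. It satisfies
\[
 J''=-\nabla^2\Phi(X)J,\qquad J(t)=0,\qquad J'(t)=I.
\]
The Hessian is symmetric, so $J^\top J'-(J')^\top J$ is constant, hence zero. Suppose that $J(s_k)\xi_k=0$, where $s_k\to s_0$, $s_k\ne s_0$, and the unit vectors $\xi_k$ converge to $\xi$. Then $J(s_0)\xi=0$, and
\[
 J'(s_0)\xi=\lim_{k\to\infty}\frac{J(s_k)-J(s_0)}{s_k-s_0}\,\xi_k
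\]
lies in the range of $J(s_0)$. It is also orthogonal to this range, because $J(s_0)^\top J'(s_0)\xi=J'(s_0)^\top J(s_0)\xi=0$. So $J'(s_0)\xi=0$. Uniqueness for the linear equation gives $J\xi\equiv0$, which contradicts $J'(t)=I$.

To prove \eqref{flow} we may take $t=T$, after translating time and extending $\psi$ by zero. If no constant works, there are potentials $\Phi_n$ satisfying \eqref{Phi}, points $x_n$, and functions $0\le\psi_n\le1$ with $\|\psi_n\|_{L^1}\to0$, for which the left side exceeds $\ep$. Along a subsequence, $x_n$ converges and $\Phi_n$ converges in $C^2$. The maps
\[
 Y_n(s,v)=(s,X_n(s;T,x_n,v))
\]
then converge in $C^1_{\rm loc}$ to the corresponding map $Y$ for the limit. By the first paragraph and Fubini's theorem, $DY$ is invertible at almost every point of $(0,T)\times\R^3$. Each such point has a neighborhood $U$ on which, for all large $n$, $Y_n$ is injective and $|\det DY_n|\ge c_U>0$. Thus
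\[
 \int_U\psi_n\circ Y_n\dd v\dd s\le c_U^{-1}\|\psi_n\|_{L^1}\to0.
\]
Finitely many of these neighborhoods cover $(0,T)\times\R^3$ up to a set of mass less than $\ep/2$ for the finite measure $\jp v\mu^{1/3}\dd v\dd s$. So the left side of \eqref{flow} is less than $\ep$ for large $n$, a contradiction.
\end{proof}

\subsection{Useful inequalities}
All gain terms will be bounded by the positive linear operator
\[
 \cK_\alpha\psi(v)=\int_{\R^3}\int_{\mathbb S^2}B\sqrt{\mu(u)}\,\frac{\jp v^\alpha}{\jp{u'}^\alpha\jp{v'}^\alpha}\,\{\psi(u')+\psi(v')\}\dd\omega\dd u.
\]

\begin{lemma}\label{lem:gain}
Let $\alpha\ge3$. Then $\cK_\alpha1\le C_\alpha$. Moreover, for every $\ep>0$ and every bounded Borel function $\psi\ge0$,
\begin{equation}\label{gain}
 \sup_v\cK_\alpha\psi\le\ep\sup\psi+C_{\alpha,\ep}[\psi].
\end{equation}
\end{lemma}

\begin{proof}
We use Carleman's variables \cite{Carleman} $y=v'-v$ and $z=u'-v$. They satisfy $y\perp z$, $u=v+y+z$ and $|\cos\theta|=|y|/|y+z|$, and the measure $\dd\omega\dd u$ becomes $2|y|^{-1}\delta(y\cdot z)\dd z\dd y$. Here $\delta(y\cdot z)\dd z$ is $|y|^{-1}$ times area measure on the plane $y^\perp$. So $B\dd\omega\dd u$ is bounded by the measure $C|y+z|^{\gamma-1}\delta(y\cdot z)\dd z\dd y$, which is symmetric in $y$ and $z$. Also $|y+z|^{\gamma-1}\le|y|^{\gamma-1}$, and the integral of $\sqrt\mu$ over any plane is at most $4\pi$. Hence, for $\phi\ge0$,
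\begin{equation}\label{carl}
 \iint B\sqrt{\mu(u)}\,\{\phi(u')+\phi(v')\}\dd\omega\dd u\le C\int_{\R^3}|y|^{\gamma-2}\phi(v+y)\dd y.
\end{equation}
Since $|y|^{\gamma-2}\in L^{4/3}+L^4$, the right side is at most $C\|\phi\|_{L^4\cap L^{4/3}}$, and it tends to zero as $|v|\to\infty$ whenever this norm is finite.

Conservation of energy gives $\jp v^\alpha\le C_\alpha(\jp{u'}^\alpha+\jp{v'}^\alpha)$. Taking $\phi=\jp\cdot^{-\alpha}\in L^4\cap L^{4/3}$ in \eqref{carl}, we find that $\cK_\alpha1$ is bounded, and that $\cK_\alpha1\le\ep$ for $|v|\ge N$ if $N=N(\alpha,\ep)$ is large. For $|v|\le N$ and $0\le\psi\le1$, \eqref{carl} gives
\[
 \cK_\alpha\psi(v)\le C\jp N^\alpha\,\|\jp\cdot^{-\alpha}\psi\|_{L^4\cap L^{4/3}}.
\]
By dominated convergence, this is at most $\ep$ when $[\psi]$ is below some $c_{\alpha,\ep}>0$. Otherwise $\cK_\alpha\psi\le C_\alpha\le C_\alpha[\psi]/c_{\alpha,\ep}$. Now \eqref{gain} follows by homogeneity.
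\end{proof}

Next we recall the coercivity of $L$. The inner product is that of $L^2(\R^3_v)$.

\begin{lemma}[Grad \cite{Grad}; see also \cite{Glassey,Guo1}]\label{lem:gap}
There is $c_0>0$ such that $(Lk,k)\ge c_0|k|_\nu^2$ whenever $|k|_\nu<\infty$ and $k$ is orthogonal to $\sqrt\mu\,\cP$.
\end{lemma}

For the nonlinear term, Cauchy--Schwarz and the substitution $(u,v)\mapsto(u',v')$ give
\begin{equation}\label{tri}
\begin{split}
 |(\Gamma(f_1,f_2),f_3)|&\le2\Big(\iiint Bf_1(u)^2f_2(v)^2\dd\omega\dd u\dd v\Big)^{1/2}|f_3|_\nu\\
 &\le C|f_1|_\nu|f_2|_\nu|f_3|_\nu.
\end{split}
\end{equation}

Finally, define the relative entropy and a dissipation functional by
\begin{align*}
 \cE(F)&=\iint\Big(F\ln\frac F{\mu_E}-F+\mu_E\Big)\dd v\dd x,\\
 \cD(F)&=\iiiint B\Big(\sqrt{F(u')F(v')}-\sqrt{F(u)F(v)}\Big)^2\dd\omega\dd u\dd v\dd x.
\end{align*}
From $(\sqrt z-1)^2\le z\ln z-z+1\le(z-1)^2$ for $z\ge0$ we get
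\begin{equation}\label{ent1}
 \|\sqrt F-\sqrt{\mu_E}\|_{L^2}^2\le\cE(F)\le\|f\|_{L^2}^2.
\end{equation}
As we check in the appendix, every solution obeys the $H$-theorem
\begin{equation}\label{ent2}
 \cE(F(t))+\int_s^t\cD(F(t'))\dd t'\le\cE(F(s)),\qquad s\le t.
\end{equation}

\section{Global Stability}\label{sec3}

Put $\sigma=e^{-M}\inf\nu>0$. Moving the loss term in \eqref{feq} to the left gives
\begin{equation}\label{heq}
 \cT h+R(F)h=G:=w_\beta\big\{e^{-\Phi}Kf+e^{-\Phi/2}\Gamma_+(f,f)\big\}.
\end{equation}
Since $w_\beta\simeq\jp v^\beta$ and $2|h(u')h(v')|\le h(u')^2+h(v')^2$, at each $(t,x)$ we have
\begin{equation}\label{GR}
 |G|\le C\cK_\beta(|h|+h^2)+C[h],\qquad |R(F)-e^{-\Phi}\nu|\le C\nu\,[h].
\end{equation}

\subsection{$L^\infty$ estimate}
The next lemma is used twice: with $S$ large for global existence, and with $S$ small for decay.

\begin{lemma}\label{lem:Linf}
There is $C_1\ge1$ such that for all $A\ge1$ and $0<\eta\le1$ one can find $\delta=\delta(A,\eta)>0$ with the following property. Let $0<S\le A$, and let $F$ be a solution on $[0,t_*]$ with
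\[
 \sup_{0\le t\le t_*}\|h(t)\|_\infty\le S,\qquad \cE(F(0))\le\delta^2S^2.
\]
Then, with $a=\|h(0)\|_\infty$,
\begin{equation}\label{Linf}
 \|h(t)\|_\infty\le C_1a(1+a)^2e^{-\sigma t/2}+\eta S,\qquad 0\le t\le t_*.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T>0$. In the first two steps $t\le\min\{T,t_*\}$, and $o(1)$ denotes a nonnegative number that depends only on $\delta,A,T$ and tends to zero with $\delta$.

\smallskip
\emph{Step 1. The excess over damped transport.} Put
\[
 m(t,x)=[h(t,x,\cdot)],\qquad r=\big(|h|-ae^{-\sigma t}\big)_+.
\]
Since $F\le C_A\sqrt\mu$, we have $\mu^{1/3}|h|\le C_Aw_\beta\mu^{1/12}|\sqrt F-\sqrt{\mu_E}|$. By Cauchy--Schwarz, \eqref{ent1} and \eqref{ent2},
\begin{equation}\label{m}
 \|m(t)\|_{L^1(\T^3)}\le C_A\delta S,\qquad\text{while}\quad m\le CS.
\end{equation}
By \eqref{heq}, \eqref{GR}, $h^2\le A|h|$ and Lemma \ref{lem:gain}, for every $\ep>0$,
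\[
 |\cT h+e^{-\Phi}\nu h|\le\ep S+C_{A,\ep}\jp v\,m.
\]
As $e^{-\Phi}\nu\ge\sigma$, integration along the characteristic gives
\[
 r(t,x,v)\le\ep TS+C_{A,\ep}\jp v\int_0^tm(s,X(s))\dd s.
\]
Multiply by $\mu^{1/3}$ and integrate in $v$. Lemma \ref{lem:flow} and \eqref{m} give, for every $\ep'>0$,
\[
 [r(t,x,\cdot)]\le\big\{C\ep T+C_{A,\ep}(\ep'+C_{A,T,\ep'}\delta)\big\}S.
\]
Choosing first $\ep$, then $\ep'$, then $\delta$ small, we obtain
\begin{equation}\label{r}
 [r(t,x,\cdot)]\le o(1)S\qquad\text{for all }(t,x).
\end{equation}

\emph{Step 2. The pointwise bound.} We have $0\le r\le S\le A$, and therefore
\[
 |h|\le ae^{-\sigma t}+r,\qquad h^2\le2a^2e^{-\sigma t}+2Ar.
\]
Also $\cK_\beta r\le o(1)S$, by \eqref{r} and Lemma \ref{lem:gain}. Inserting these bounds in \eqref{GR} yields
\[
 |G|\le Ca(1+a)e^{-\sigma t}+o(1)S,\qquad R(F)\ge\nu\big\{e^{-M}-Cae^{-\sigma t}-o(1)\big\}.
\]
For small $\delta$ it follows that $R(F)\ge\sigma/2$ when $t\ge t_0$, where $e^{\sigma t_0}=C(1+a)$ with a suitable $C\ge1$. Before that time $R(F)\ge0$. Hence
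\[
 \exp\Big\{-\int_s^tR(F)(t',X(t'),V(t'))\dd t'\Big\}\le e^{-\sigma(t-s-t_0)/2}\le C(1+a)e^{-\sigma(t-s)/2}.
\]
Duhamel's formula for \eqref{heq} now gives
\begin{equation}\label{finiteT}
\begin{split}
 \|h(t)\|_\infty&\le C(1+a)\Big\{ae^{-\sigma t/2}+\int_0^te^{-\sigma(t-s)/2}\big(a(1+a)e^{-\sigma s}+o(1)S\big)\dd s\Big\}\\
 &\le C_1a(1+a)^2e^{-\sigma t/2}+o(1)S,
\end{split}
\end{equation}
where $C_1\ge1$ does not depend on $A$ or $T$.

\smallskip
\emph{Step 3. All times.} Choose $T$ so that $C_1(1+A)^2e^{-\sigma T/2}\le\eta/2$. Then choose $\delta$ so that the last $o(1)$ in \eqref{finiteT} is at most $\eta/2$. This proves \eqref{Linf} for $t\le T$. For $t>T$, the hypotheses also hold with initial time $t-T$, by \eqref{ent2}. Applying \eqref{finiteT} on $[t-T,t]$ gives $\|h(t)\|_\infty\le\eta S$.
\end{proof}

\subsection{$L^2$ estimate from the entropy dissipation}
In the following lemma the amplitudes $S_n$ need not tend to zero. This is why $\kappa_0$ will depend on $\Phi$ only through $M$.

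\begin{lemma}\label{lem:L2}
There is $\delta_0=\delta_0(\beta,M)\in(0,1]$ with the following property. Fix $\Phi$ satisfying \eqref{Phi}, and let $0<S_n\le\delta_0$. Let $F_n$ be solutions on $[0,1]$ that satisfy \eqref{cons} and
\[
 \sup_{0\le t\le1}\|h_n(t)\|_\infty\le S_n,\qquad S_n^{-2}\int_0^1\cD(F_n)\dd t\to0.
\]
Then $S_n^{-2}\int_0^1\|f_n\|_{L^2}^2\dd t\to0$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion along a subsequence. Put $\Omega=(0,1)\times\T^3$ and $q_n=Q(F_n,F_n)/\sqrt{\mu_E}=\cT f_n$. By Cauchy--Schwarz,
\[
 \|Q(F_n,F_n)\|_{L^1(\Omega\times\R^3)}^2\le C\int_0^1\cD(F_n)\dd t,
\]
so $q_n/S_n\to0$ locally in measure. Also $|q_n|\le CS_n\jp v^{1-\beta}$, by \eqref{heq} and \eqref{GR}. Dominated convergence gives
\begin{equation}\label{q}
 q_n/S_n\to0\quad\text{in }L^2(\Omega\times\R^3).
\end{equation}

\emph{Step 1. Reduction to a local Maxwellian.} Near $0\in\cP$, the map $p\mapsto\int(1,v,|v|^2)\mu e^p\dd v$ is smooth, and its differential at $0$ is an invertible Gram matrix. So, if $\delta_0$ is small, the inverse function theorem gives $p_n(t,x)\in\cP$ with $|p_n|_*\le C$ such that $\mu_Ee^{S_np_n}$ and $F_n$ have the same five velocity moments at $(t,x)$. Write
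\[
 f_n=g_n+k_n,\qquad g_n=\sqrt{\mu_E}\,(e^{S_np_n}-1).
\]
Then $k_n\perp\sqrt\mu\,\cP$ and, for small $\delta_0$,
\begin{equation}\label{g}
 |g_n|\le CS_n|p_n|_*\,\mu^{1/4}.
\end{equation}
Since $Q$ vanishes on Maxwellians,
\[
 q_n=-e^{-\Phi}Lk_n+e^{-\Phi/2}\{\Gamma(f_n,k_n)+\Gamma(k_n,g_n)\}.
\]
Take the inner product with $k_n$ at fixed $(t,x)$. As $|f_n|_\nu+|g_n|_\nu\le C\delta_0$, Lemma \ref{lem:gap} and \eqref{tri} give $(c_0e^{-M}-C\delta_0)|k_n|_\nu^2\le|(q_n,k_n)|$. For small $\delta_0$, \eqref{q} therefore implies
\begin{equation}\label{k}
 k_n/S_n\to0\quad\text{in }L^2(\Omega\times\R^3).
\end{equation}
By \eqref{g}, it remains to show that $p_n\to0$ in $L^2(\Omega;\cP)$.

\smallskip
\emph{Step 2. Compactness.} Our last requirement on $\delta_0$ is that $F_n/\mu_E$ and $e^{S_np_n}$ lie in $[\frac12,2]$ for $|v|<1$. On this set, $\ell_n=S_n^{-1}\ln(F_n/\mu_E)$ satisfies
\[
 |\ell_n-p_n|\le\frac{C|k_n|}{S_n},\qquad |\cT\ell_n|=\frac{|Q(F_n,F_n)|}{S_nF_n}\le\frac{C|q_n|}{S_n}.
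\]
Now $\cT p_n=\cT\ell_n+\cT(p_n-\ell_n)$ is a polynomial in $v$ of degree at most three. Its coefficients are recovered by integrating against fixed functions in $C_c^\infty(\{|v|<1\})$. So \eqref{q} and \eqref{k} show that $\cT p_n\to0$ in $H^{-1}(\Omega)$, coefficient by coefficient. Along a subsequence, $p_n\rightharpoonup p$ in $L^2(\Omega;\cP)$, and $\cT p=0$.

Let $\chi\in C_c^\infty(0,1)$ and $\rho_n=\chi(t)(p_n-p)$. A sequence with fixed compact support that tends weakly to zero in $L^2(\R\times\T^3)$ tends strongly to zero in $H^{-1}$. Hence both $\rho_n$ and
\[
 (\partial_t+v\cdot\nabla_x)\rho_n=\chi\,\cT p_n+\chi'(p_n-p)+\nabla\Phi\cdot\nabla_v\rho_n
\]
tend to zero in $H^{-1}(\R\times\T^3)$. A product of nonzero polynomials is nonzero. By compactness of the unit spheres and homogeneity, there is thus $c>0$ such that
\[
 |(\xi_0+\xi\cdot v)P|_*\ge c\,(|\xi_0|+|\xi|)\,|P|_*,\qquad (\xi_0,\xi)\in\R\times\R^3,\quad P\in\cP+i\cP.
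\]
Plancherel's theorem in $(t,x)$ then gives
\[
 \|\rho_n\|_{L^2}\le C\|(\partial_t+v\cdot\nabla_x)\rho_n\|_{H^{-1}}+C\|\rho_n\|_{H^{-1}}\to0.
\]
Since $\chi$ is arbitrary and $|p_n|_*\le C$, we conclude that $p_n\to p$ strongly in $L^2(\Omega;\cP)$.

\smallskip
\emph{Step 3. The limit vanishes.} Write $p=\mathsf a+\mathsf b\cdot v+\mathsf cH$, with coefficients depending on $(t,x)$. The terms of degree $3,2,1,0$ in $\cT p=0$ give, successively and in the sense of distributions,
\begin{gather*}
 \nabla\mathsf c=0,\qquad \nabla\mathsf b+(\nabla\mathsf b)^\top+\partial_t\mathsf c\,I=0,\\
 \partial_t\mathsf b+\nabla\mathsf a=0,\qquad \partial_t\mathsf a+\Phi\,\partial_t\mathsf c=\mathsf b\cdot\nabla\Phi.
\end{gather*}
Averaging the second equation over $\T^3$ shows that $\mathsf c$ is constant. Then $\mathsf b$ has zero symmetric gradient, so its nonzero Fourier modes vanish and $\mathsf b=\mathsf b(t)$. Averaging the third equation shows that $\mathsf b$ is constant, and so $\mathsf a=\mathsf a(t)$. Averaging the fourth shows that $\mathsf a$ is constant, and so $\mathsf b\in\Lambda$.

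Thus $p$ is a linear combination of the functions $\varphi$ in \eqref{cons}. Since $k_n\perp\sqrt\mu\,\cP$, it follows that $\iint p\sqrt{\mu_E}\,g_n\dd v\dd x=0$ at each time. By \eqref{g} and Step 2,
\[
 \int_{\Omega\times\R^3}\mu_E\,p_n\frac{e^{S_np_n}-1}{S_n}=\int_{\Omega\times\R^3}(p_n-p)\sqrt{\mu_E}\,\frac{g_n}{S_n}\to0.
\]
The integrand on the left is nonnegative, and it is at least $cp_n^2$ for $|v|<1$. All norms on $\cP$ are equivalent, so $p_n\to0$ in $L^2(\Omega;\cP)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Global existence.} Let $C_*$ and $\tau(\cdot)$ be as in Theorem \ref{thm:local}. With $C_1$, $\delta(\cdot,\cdot)$ and $\delta_0$ from Lemmas \ref{lem:Linf} and \ref{lem:L2}, set
\[
 A_1=4C_1A_0^3+1,\qquad A=C_*(1+A_1),\qquad \tau=\tau(A_1),\qquad \kappa_0=\delta\Big(A,\frac{\delta_0}{2A}\Big).
\]
These numbers depend only on $\beta$, $M$ and $A_0$. By \eqref{ent1}, $\cE(F_0)\le\kappa_0^2\le\kappa_0^2A^2$.

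Suppose that the solution exists on $[0,j\tau]$ with $\|h\|_\infty\le A_1$, which is true for $j=0$. Theorem \ref{thm:local} extends it to $[0,(j+1)\tau]$ with $\|h\|_\infty\le A$. On this interval, Lemma \ref{lem:Linf} with $S=A$ gives
\begin{equation}\label{global}
 \|h(t)\|_\infty\le4C_1A_0^3e^{-\sigma t/2}+\frac{\delta_0}2\le A_1.
\end{equation}
By induction the solution is global, and \eqref{global} holds for all $t\ge0$. Uniqueness, the conservation laws and the entropy inequality are part of Theorem \ref{thm:local}.

\smallskip
\emph{Decay.} We claim that there is $T_*$, depending on $\Phi$ but not on the solution, such that for all $s\ge0$ and $0<S\le\delta_0$,
\begin{equation}\label{halve}
 \sup_{t\ge s}\|h(t)\|_\infty\le S\quad\Longrightarrow\quad\sup_{t\ge s+T_*}\|h(t)\|_\infty\le\frac S2.
\end{equation}
Translate time so that $s=0$, and let $\delta_1=\delta(1,\frac14)$. By Lemma \ref{lem:L2} there is $c_\Phi>0$, independent of $S$ and of the solution, such that for every $j\ge0$
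\[
 \int_j^{j+1}\cD(F)\dd t\le c_\Phi S^2\quad\Longrightarrow\quad\int_j^{j+1}\|f\|_{L^2}^2\dd t\le\delta_1^2S^2.
\]
By \eqref{ent1} and \eqref{ent2}, $\int_0^\infty\cD(F)\dd t\le\|f(0)\|_{L^2}^2\le CS^2$. So the condition on the left holds for some integer $j$ with $0\le j<N:=\lceil C/c_\Phi\rceil$. Since $\cE(F(t))$ is nonincreasing,
\[
 \cE(F(N))\le\int_j^{j+1}\cE(F(t))\dd t\le\delta_1^2S^2.
\]
Lemma \ref{lem:Linf}, applied from time $N$ with $A=1$ and $\eta=\frac14$, now gives
\[
 \|h(t)\|_\infty\le4C_1Se^{-\sigma(t-N)/2}+\frac S4,\qquad t\ge N.
\]
This proves \eqref{halve} with $T_*=N+\frac2\sigma\ln(16C_1)$.

Put $\lambda_0=(\ln2)/T_*\le\sigma/2$, and define $t_1>0$ by $8C_1A_0^3e^{-\sigma t_1/2}=\delta_0$. For $t\le t_1$, \eqref{global} gives $\|h(t)\|_\infty\le8C_1A_0^3e^{-\sigma t/2}$. For $t\ge t_1$ it gives $\|h(t)\|_\infty\le\delta_0$, and iterating \eqref{halve} yields
\[
 \|h(t)\|_\infty\le2\delta_0e^{-\lambda_0(t-t_1)}\le16C_1A_0^3e^{-\lambda_0t}.
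\]
Thus \eqref{decay} holds with $C_0=16C_1$. \hfill$\Box$

\section{Appendix}

The local theory is standard; compare \cite{DHWY,WW}, where the contraction is also carried out in a weaker weight. We include a proof based on Lemma \ref{lem:gain}.

\begin{theorem}[Local existence]\label{thm:local}
Let $\beta\ge4$. There is $C_*\ge1$, and for each $A>0$ there is $\tau(A)>0$, with the following property. If $F_0\ge0$ and $\|w_\beta f_0\|_\infty\le A$, then \eqref{BE} has a solution on $[0,\tau(A)]$ with $\|h(t)\|_\infty\le C_*(1+A)$.

On any time interval, a solution is determined almost everywhere by its initial value. It conserves the integrals in \eqref{cons}, satisfies \eqref{ent2}, and has nonincreasing entropy $\mathscr H$.
\end{theorem}

\begin{proof}
We work with $g=F/\sqrt{\mu_E}=\sqrt{\mu_E}+f$, so that $0\le w_\beta g_0\le A':=A+C$. Let $\mathcal X$ be the set of Borel functions on $[0,\tau]\times\T^3\times\R^3$ with $0\le w_\beta g\le2A'$. It is complete for the distance $d(g_1,g_2)=\sup w_{\beta-1}|g_1-g_2|$. For $g\in\mathcal X$, define $\tilde g$ by integrating
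\[
 \cT\tilde g+R(\sqrt{\mu_E}\,g)\,\tilde g=e^{-\Phi/2}\Gamma_+(g,g),\qquad \tilde g(0)=g_0,
\]
along the characteristics. The bound on $\cK_\alpha1$ gives
\[
 \|w_\alpha\Gamma_+(g_1,g_2)\|_\infty\le C\|w_\alpha g_1\|_\infty\|w_\alpha g_2\|_\infty,\qquad \alpha\in\{\beta-1,\beta\}.
\]
Since the damping is nonnegative, $0\le w_\beta\tilde g\le A'+C\tau A'^2$. So $\tilde g\in\mathcal X$ if $\tau A'$ is small. The difference $\tilde g_1-\tilde g_2$ solves the equation with damping $R(\sqrt{\mu_E}\,g_1)$, zero initial value and source
\[
 e^{-\Phi/2}\{\Gamma_+(g_1,g_1)-\Gamma_+(g_2,g_2)\}-R\big(\sqrt{\mu_E}(g_1-g_2)\big)\tilde g_2.
\]
We have $|R(\sqrt{\mu_E}(g_1-g_2))|\le C\jp v\,d(g_1,g_2)$ and $\jp vw_{\beta-1}\le Cw_\beta$. Hence $d(\tilde g_1,\tilde g_2)\le C\tau A'd(g_1,g_2)$. For small $\tau A'$, the map $g\mapsto\tilde g$ is a contraction, and its fixed point is the required solution. The same difference estimate, with essential suprema and on successive short intervals, gives uniqueness.

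The functions $\varphi$ in \eqref{cons} are collision invariants and are constant along the flow. The flow preserves measure, and $Q_\pm(F,F)$ have Gaussian decay in $v$. So multiplying the mild equation by $\varphi$ and integrating gives the conservation laws.

To prove \eqref{ent2}, put $F_\ep=F+\ep\mu_E$ with $0<\ep<\frac12$. With constants depending on the bound for $h$,
\[
 |\cT F_\ep-Q(F_\ep,F_\ep)|\le C\ep\jp v\sqrt\mu,\qquad |\ln(F_\ep/\mu_E)|\le C(|\ln\ep|+\jp v^2).
\]
Along each characteristic, $F_\ep$ is Lipschitz and bounded away from zero. The chain rule, the usual symmetrization of the collision integral, and the inequality $(y-z)\ln(y/z)\ge4(\sqrt y-\sqrt z)^2$ give
\begin{align*}
 \cE(F_\ep(t))-\cE(F_\ep(s))&=\int_s^t\!\iint Q(F_\ep,F_\ep)\ln\frac{F_\ep}{\mu_E}\dd v\dd x\dd t'+O(\ep|\ln\ep|)\\
 &\le-\int_s^t\cD(F_\ep)\dd t'+O(\ep|\ln\ep|).
\end{align*}
Letting $\ep\to0$ yields \eqref{ent2} by dominated convergence. Finally,
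\[
 \cE(F)-\mathscr H(F)=\iint\{(H-1)F+\mu_E\}\dd v\dd x
\]
is conserved, so $\mathscr H(F(t))$ is nonincreasing.
\end{proof}

\end{document}
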